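\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.4cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vect}{\mathfrak{X}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
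\newtheorem{example}[definition]{Example}

\title{The universal Lie $\infty$-algebroid of a singular foliation,\\ one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Laurent-Gengoux, Lavau and Strobl proved that a resolution of a singular foliation $\cF$ by vector bundles carries a Lie $\infty$-algebroid structure, and that every Lie $\infty$-algebroid anchored in $\cF$ maps to it, uniquely up to homotopy. We give a short proof of these results, for resolutions of any length, in the smooth, real analytic and holomorphic settings.

\smallskip\noindent
The induction runs over the degree of the generators of the algebra of functions, instead of over the arity of the brackets. In this order, a Bianchi identity shows that the first error term is a cycle of the resolution itself, and exactness removes it. One lemma then yields the structure, the morphisms and the homotopies. No bicomplex, differential equation or model category is needed.

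\medskip\noindent
\textbf{Keywords}: singular foliations, geometric resolutions, Lie $\infty$-algebroids, $Q$-manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

The vector fields tangent to a regular foliation are the sections of a Lie algebroid. For a singular foliation, that is, a locally finitely generated involutive sheaf $\cF$ of vector fields, there is in general no vector bundle whose sections are $\cF$. One can often resolve $\cF$ by vector bundles, and it is then natural to ask what becomes of the Lie bracket.

Laurent-Gengoux, Lavau and Strobl \cite{LLS} answered this question. Every such resolution
\[
\cdots\xrightarrow{\ \dd\ }\Gamma(E_{-2})\xrightarrow{\ \dd\ }\Gamma(E_{-1})\xrightarrow{\ \rho\ }\cF\longrightarrow 0
\]
underlies a Lie $\infty$-algebroid: there is a derivation $Q$ of degree one and square zero on $\cE=\Gamma(S(E^*))$ whose linear part is $(\dd,\rho)$. Moreover, $(E,Q)$ is terminal up to homotopy among the Lie $\infty$-algebroids whose anchor takes values in $\cF$.

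Their proof builds the brackets in order of arity. The brackets of a given arity involve all the bundles $E_{-i}$ at once, so the obstructions lie in the cohomology of a bicomplex. This cohomology need not vanish in low arity, where separate arguments are required. Morphisms and homotopies have obstruction theories of their own. A homotopy is obtained by solving one differential equation for each arity and concatenating the infinitely many solutions.

We reorder the construction so that these steps disappear. Put $V_0=\cO$ and $V_k=\Gamma(E_{-k}^*)$, and let $\delta\colon V_k\to V_{k+1}$ be dual to $\rho$ and $\dd$. For degree reasons, any candidate $Q$ is triangular:
\[
Qv=\delta v+(\text{a polynomial in }V_0,\dots,V_k)\qquad\text{for }v\in V_k .
\]
Suppose that $Q^2$ vanishes on $V_0,\dots,V_{k-1}$. Then, for $v\in V_{k-1}$,
\[
Q^2(\delta v)=Q^2(Qv)=Q(Q^2v)=0 .
\]
By exactness of the resolution, $Q^2=s\circ\delta$ on $V_k$ for some map $s$ defined on $V_{k+1}$. After subtracting $s$ from $Q$ on $V_{k+1}$, the square vanishes on $V_k$ as well. This is the whole inductive step. Applied to $Q'\Phi-\Phi Q$ instead of $Q^2$, it turns an algebra morphism $\Phi$ into a morphism of Lie $\infty$-algebroids. Applied to the straight segment between two morphisms, it turns that segment into a homotopy.

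Section \ref{sec:main} states the results, and Section \ref{sec:proofs} proves them. In Section \ref{sec:classical} we list the classical facts on which we rely. Section \ref{sec:resolutions} constructs resolutions of finite length, and can be skipped if a resolution is given. The inductive step is isolated in Section \ref{sec:lemma}. We deduce existence from it in Section \ref{sec:existence} and universality in Section \ref{sec:universality}. Section \ref{sec:example} contains an example.

\subsection*{Relation to other work:}

The theorems are due to \cite{LLS}; see also Lavau's thesis \cite{Lavau}. What we contribute is the proof, which uses no result of these works. The induction on arity follows the pattern of \cite{BFLS}. It is also the method of the exposition \cite{LLR}, and of Laurent-Gengoux and Louis \cite{LL}. The latter treat arbitrary Lie--Rinehart algebras and resolutions of infinite rank, a generality that we do not pursue.

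Fr\'egier and Juarez-Ojeda \cite{FJ} derive analogous statements from Nuiten's semi-model structure \cite{Nuiten}; see also \cite{Pistalo} for lifting properties over a varying base. The deduction in \cite{FJ} is short once that structure is available. However, it produces a cofibrant replacement rather than a structure on the given vector bundles, and its morphisms and homotopies differ from those of \cite{LLS}. Polynomial homotopies between morphisms of smooth resolutions also occur in the work of Zeng: \cite[Section 2]{Zeng} quotes, from a companion paper that we have not seen, the contractibility of the corresponding mapping spaces.

We know of no earlier proof organized like the present one, but its ingredients are familiar. Constructing differentials and morphisms generator by generator, and describing homotopies by polynomial forms on the interval, are techniques of Sullivan \cite{Sullivan}. The expression $Q'\Phi-\Phi Q$ and its Bianchi identity are the field strength and the Bianchi identity of higher gauge theory \cite{GS}. Both appear in \cite{LLS}, as does the identity $[Q,Q^2]=0$, which is evaluated there on functions on $M$ to handle the low arities. The globalization of smooth resolutions in Section \ref{sec:resolutions} is a standard argument with Schanuel's lemma; compare \cite[Proposition 6.14]{Grivaux}. We include it because it replaces the gluing procedure of \cite{LLS}.

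\section{Main results}\label{sec:main}

Let $M$ be a smooth, real analytic or complex manifold, Hausdorff and second countable, of dimension $n\geq1$ over $\K=\mathbb R$ or $\mathbb C$. We write $\cO$, $\Vect$ and $\Gamma(W)$ for the sheaves of functions, of vector fields and of sections of a vector bundle $W$. Vector bundles have finite rank and are identified with locally free $\cO$-modules. All maps between sheaves are sheaf morphisms.

A \emph{singular foliation} is a locally finitely generated $\cO$-submodule $\cF\subset\Vect$ with $[\cF,\cF]\subset\cF$. A smooth singular foliation is \emph{locally real analytic} if every point lies in a chart in which $\cF$ is generated by finitely many real analytic vector fields. The transition maps between these charts need only be smooth.

\begin{definition}
A \emph{geometric resolution} $(E,\dd,\rho)$ of $\cF$ is an exact sequence of $\cO$-modules
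\begin{equation}\label{eq:resolution}
\cdots\xrightarrow{\ \dd\ }\Gamma(E_{-2})\xrightarrow{\ \dd\ }\Gamma(E_{-1})\xrightarrow{\ \rho\ }\cF\longrightarrow0,
\end{equation}
where the $E_{-i}$ are vector bundles. It has \emph{length at most $\ell$} if $E_{-i}=0$ for $i>\ell$.
\end{definition}

As in \cite{LLS}, we identify Lie $\infty$-algebroids with split $NQ$-manifolds \cite{Voronov,BP}. Given vector bundles $E=(E_{-i})_{i\geq1}$, put
\[
V_0=\cO,\qquad V_k=\Gamma(E_{-k}^*)\quad(k\geq1),\qquad \cE=\Gamma\big(S(E^*)\big).
\]
Thus $\cE$ is the graded symmetric $\cO$-algebra on $V_1,V_2,\dots$, with $V_k$ in degree $k$. A \emph{Lie $\infty$-algebroid} is a pair $(E,Q)$, where $Q$ is a $\K$-linear derivation of $\cE$ of degree one with $Q^2=0$. Its \emph{linear part} $(E,\dd,\rho)$ is read off from the components $\delta\colon V_k\to V_{k+1}$ of $Q$:
\begin{equation}\label{eq:delta}
\langle\delta f,e\rangle=\rho(e)[f]\quad(f\in V_0),\qquad
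\langle\delta v,e\rangle=(-1)^k\langle v,\dd e\rangle\quad(v\in V_k,\ k\geq1).
\end{equation}

A \emph{morphism} from $(E',Q')$ to $(E,Q)$, always over the identity of $M$, is a morphism of graded $\cO$-algebras $\Phi\colon\cE\to\cE'$ with $Q'\Phi=\Phi Q$. For any morphism $\Phi$ of graded algebras, a \emph{$\Phi$-derivation} of degree $r$ is a $\K$-linear map $R$ of degree $r$ such that
\[
R(FG)=R(F)\,\Phi(G)+(-1)^{r|F|}\,\Phi(F)\,R(G).
\]
A \emph{homotopy} between two morphisms $\Phi_0$ and $\Phi_1$ consists of morphisms $\Phi_t$ joining them and of $\Phi_t$-derivations $H_t$ of degree $-1$, for $t\in[0,1]$, such that
\begin{equation}\label{eq:homotopy}
\frac{\dd\Phi_t}{\dd t}=Q'H_t+H_tQ .
\end{equation}
In \cite{LLS}, the dependence on $t$ is piecewise smooth, and continuous for $\Phi_t$. We obtain more. Call a homotopy \emph{polynomial} if the restrictions of $\Phi_t$ and $H_t$ to each $V_k$ are polynomial in $t$, and if $H_t(V_1)=0$. The last condition says that $H_t$ has no component of negative arity.

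\begin{definition}
A Lie $\infty$-algebroid is a \emph{universal Lie $\infty$-algebroid of $\cF$} if its linear part is a geometric resolution of $\cF$. It is a \emph{universal Lie $\ell$-algebroid} if this resolution has length at most $\ell$.
\end{definition}

The two main results of \cite{LLS} are contained in the following statements.

\begin{theorem}\label{thm:existence}
Let $\cF$ be a singular foliation on $M$.
\begin{enumerate}
\item If $M$ is smooth, real analytic or Stein, then every geometric resolution of $\cF$, of finite length or not, is the linear part of a universal Lie $\infty$-algebroid of $\cF$.
\item If $\cF$ is real analytic or holomorphic, it has a universal Lie $n$-algebroid near each point. If $\cF$ is locally real analytic, it has one over each relatively compact open subset of $M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:universality}
Let $M$ be smooth, real analytic or Stein, and let $(E,Q)$ be a universal Lie $\infty$-algebroid of $\cF$. Let $(E',Q')$ be a Lie $\infty$-algebroid over $M$ with $\rho'(\Gamma(E'_{-1}))\subset\cF$. Then there is a morphism from $(E',Q')$ to $(E,Q)$, and any two such morphisms are joined by a polynomial homotopy.
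\end{theorem}

In \cite{LLS}, the bound on the length is $n+1$, and the analytic statements are made near a point. Since coordinate balls are Stein, those statements are special cases of the ones above.

If $(E,Q)$ and $(E',Q')$ are both universal, Theorem \ref{thm:universality} gives morphisms in both directions, and homotopies from their composites to the identities. Hence:

\begin{corollary}
Over a smooth, real analytic or Stein manifold, any two universal Lie $\infty$-algebroids of $\cF$ are related by a homotopy equivalence, which is unique up to homotopy.
\end{corollary}

\section{Existence and uniqueness by induction on the degree}\label{sec:proofs}

\subsection{Classical facts about sheaves of modules}\label{sec:classical}

We use the following results without proof. In the smooth setting, Theorem \ref{thm:existence}(1) and Theorem \ref{thm:universality} need only the first sentence of (A).
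\begin{enumerate}
\item[(A)] On a smooth manifold, $H^1(M,\cG)=0$ for every $\cO$-module $\cG$, by partitions of unity. The same holds for coherent $\cG$ on a Stein manifold \cite{GR} and on a real analytic manifold \cite{Cartan,Grauert} (Cartan's Theorem B).
\item[(B)] In the two analytic settings, $\cO$ is coherent (Oka; see \cite{GR,Cartan}). Hence locally finitely generated submodules of vector bundles are coherent, and so are kernels of vector bundle morphisms. A finite complex of coherent sheaves that is exact at one stalk is exact on a neighborhood.
\item[(C)] Over the ring of convergent power series in $n$ variables, if $0\to Z\to P_{n-1}\to\dots\to P_0\to C\to0$ is exact and the $P_i$ are free of finite rank, then $Z$ is free of finite rank (the syzygy theorem; see \cite[Chapter 19]{Eisenbud}).
\item[(D)] The ring of germs of smooth functions at a point of $\mathbb R^n$ is flat over the ring of germs of real analytic functions \cite[Chapter VI]{Malgrange}.
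\end{enumerate}
In the three cases of (A), every vector bundle $W$ admits a connection, because the differences of local connections form a $1$-cocycle with values in $T^*M\otimes\mathrm{End}(W)$.

\subsection{Geometric resolutions of finite length}\label{sec:resolutions}

This subsection serves only for the second item of Theorem \ref{thm:existence}.

\begin{proposition}\label{prop:resolutions}
A real analytic or holomorphic singular foliation has a geometric resolution of length at most $n$ near each point. A locally real analytic singular foliation has one over each relatively compact open subset of $M$.
\end{proposition}

The passage from local to global resolutions is provided by a lemma.

\begin{lemma}\label{lem:schanuel}
Let $\cG$ be an $\cO$-module on a smooth manifold $M$, and let $\ell\geq1$. Assume that near each point there is an exact sequence
\[
0\to P_\ell\to\dots\to P_1\to\cG\oplus\cO^p\to0
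\]
for some $p\geq0$, with the $P_i$ free of finite rank. Then $\cG$ has a resolution by vector bundles of length at most $\ell$ over each relatively compact open subset $U$.\footnote{The ranks are locally constant. If $M$ is connected, one may enlarge $U$ to a connected set to make them constant.}
\end{lemma}

\begin{proof}
If $\ell=1$, then $\cG$ is locally the image of an idempotent matrix, so it is a vector bundle.

Let $\ell\geq2$. The sheaf $\cG$ is locally finitely generated. Multiplying local generators by bump functions and using the compactness of $\overline U$, we find a map $\pi\colon\cO^r\to\cG$ that is surjective over an open set $M'\supset\overline U$. Let $\cZ=\ker\pi$. Near a point of $M'$, let $\cZ'$ be the kernel of $P_1\to\cG\oplus\cO^p$. The fiber product of this map with $\pi\oplus\id\colon\cO^{r+p}\to\cG\oplus\cO^p$ maps onto $P_1$ with kernel $\cZ$, and onto $\cO^{r+p}$ with kernel $\cZ'$. Both surjections split locally, since their targets are free. Hence, locally,
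\[
\cZ\oplus P_1\simeq\cZ'\oplus\cO^{r+p}.
\]
The right-hand side is resolved by $P_\ell\to\dots\to P_3\to P_2\oplus\cO^{r+p}$. So $\cZ$ satisfies the hypothesis on $M'$ with $\ell-1$ in place of $\ell$. By induction it has a resolution of length at most $\ell-1$ over $U$, to which we append $\pi$.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:resolutions})]
In the analytic settings, let $\cF\subset\Vect$ be any locally finitely generated submodule, and let $m\in M$. Since $\cO_m$ is Noetherian, there is an exact sequence
\[
0\to P_n\to P_{n-1}\to\dots\to P_1\to\Vect_m\to\Vect_m/\cF_m\to0
\]
with $P_1,\dots,P_{n-1}$ free of finite rank. By (C), so is $P_n$. Thus $P_\bullet$ is a free resolution of $\cF_m$, and by (B) it extends to a free resolution of $\cF$ near $m$.

If $\cF$ is locally real analytic, apply this in a chart to the real analytic module spanned by the analytic generators. By (D), the exact sequence $0\to P_n\to\dots\to P_1\to\Vect$ remains exact after tensoring with smooth functions, and the image of its last arrow becomes $\cF$. Lemma \ref{lem:schanuel} now applies with $\ell=n$.
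\end{proof}

\subsection{Triangular derivations and the inductive step}\label{sec:lemma}

\begin{convention}
From now on, $M$ is smooth, real analytic or Stein, and $(E,\dd,\rho)$ is a geometric resolution of $\cF$. The maps $\delta\colon V_k\to V_{k+1}$ are defined by \eqref{eq:delta}. They satisfy $\delta^2=0$, since $\rho\circ\dd=0$ and $\dd^2=0$.
\end{convention}

Let $\cE^{\leq k}\subset\cE$ be the subalgebra generated by $V_0,\dots,V_k$. We indicate the degree by a subscript. Each $\cE^{\leq k}_j$ is a vector bundle and a direct summand of $\cE$, and
\[
\cE_{k+1}=V_{k+1}\oplus\cE^{\leq k}_{k+1}.
\]
Call a derivation $Q$ of $\cE$ of degree one \emph{triangular} if
\begin{equation}\label{eq:triangular}
Qv-\delta v\in\cE^{\leq k}\qquad\text{for all }k\geq0\text{ and }v\in V_k .
\end{equation}
For $k=0$ this means that $Qf=\delta f$. A triangular derivation maps $\cE^{\leq k}$ into $\cE^{\leq k+1}$. By the decomposition above, the Lie $\infty$-algebroid structures with linear part $(E,\dd,\rho)$ are exactly the triangular derivations of square zero.

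Let $\Phi\colon\cE\to\cB$ be a morphism of graded commutative $\cO$-algebras. We say that a $\Phi$-derivation $R$ is \emph{tangent to $\cF$} if its restriction to $\cO$ is locally a finite sum $f\mapsto\sum_a b^a\,X_a[f]$, with $b^a\in\cB$ and $X_a\in\cF$.

\begin{lemma}\label{lem:step}
Let $Q$ be a triangular derivation, $R\colon\cE\to\cB$ a $\Phi$-derivation, and $k\geq0$. Assume that:
\begin{enumerate}
\item[(i)] $R$ is tangent to $\cF$;
\item[(ii)] $R$ and $RQ$ vanish on $V_j$ for all $j<k$;
\item[(iii)] $R(V_k)\subset N$, where $N$ is a vector bundle and a direct summand of the $\cO$-module $\cB$.
\end{enumerate}
Then there is an $\cO$-linear map $s\colon V_{k+1}\to N$ such that $R=s\circ\delta$ on $V_k$.
\end{lemma}

\begin{proof}
Since $N$ is locally free, tensoring \eqref{eq:resolution} with $N$ gives an exact sequence
\begin{equation}\label{eq:tensored}
\cdots\to\mathcal C_2\to\mathcal C_1\to\mathcal C_0\to0,\qquad
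\mathcal C_0=N\otimes\cF,\qquad \mathcal C_j=N\otimes\Gamma(E_{-j})\quad(j\geq1).
\end{equation}
For $j\geq1$, sections of $\mathcal C_j$ are the $\cO$-linear maps $V_j\to N$. Sections of $\mathcal C_0\subset N\otimes\Vect$ are the maps $V_0\to N$ that are locally of the form $f\mapsto\sum_a b^aX_a[f]$, with $b^a\in N$ and $X_a\in\cF$. Up to sign, the arrows $\mathcal C_{j+1}\to\mathcal C_j$ are $s\mapsto s\circ\delta$.

We claim that $R|_{V_k}$ is a cycle in $\mathcal C_k$. For $k=0$, it is enough to project the coefficients $b^a$ given by (i) to $N$. For $k\geq1$, the Leibniz rule and (ii) show that $R$ vanishes on $\cE^{\leq k-1}$. In particular $R$ is $\cO$-linear. Moreover, \eqref{eq:triangular} and (ii) give
\[
R(\delta v)=R(Qv)=0\qquad\text{for }v\in V_{k-1}.
\]
This proves the claim.

By exactness, $R|_{V_k}$ is a global section of the image sheaf of $\mathcal C_{k+1}\to\mathcal C_k$. The kernel of this arrow is the kernel of a vector bundle morphism, so its $H^1$ vanishes by (A) and (B). Therefore $R|_{V_k}$ lifts to a global section of $\mathcal C_{k+1}$.
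\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}: existence}\label{sec:existence}

By Proposition \ref{prop:resolutions}, the second item follows from the first, applied to a small coordinate ball or to the given open subset. We prove the first item.

\emph{A first guess.} Let $(e_a)$ be a local frame of $E_{-1}$, with dual frame $(\xi^a)$, and put $X_a=\rho(e_a)$. Then $\delta f=\sum_a\xi^aX_a[f]$. Choose a connection $\nabla$ on each $E_{-k}^*$ and set
\[
Q_0f=\delta f\quad(f\in\cO),\qquad
Q_0v=\delta v+\sum_a\xi^a\,\nabla_{X_a}v\quad(v\in V_k,\ k\geq1).
\]
These formulas do not depend on the frame, and $Q_0(fv)=(Q_0f)\,v+f\,Q_0v$. They therefore define a derivation $Q_0$ of $\cE$, which is triangular.

\emph{The induction.} Let $k\geq0$, and let $Q=Q_k$ be a triangular derivation whose square vanishes on $V_j$ for $j<k$. As $Q$ is odd, $R=Q^2$ is a derivation. We check the hypotheses of Lemma \ref{lem:step}, with $\Phi=\id$.
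\begin{enumerate}
\item[(i)] The derivation $R$ is tangent to $\cF$, because $\cF$ is involutive and
\[
Q^2f=\sum_aQ(\xi^a)\,X_a[f]+\sum_{a<b}\xi^a\xi^b\,[X_a,X_b][f].
\]
\item[(ii)] This follows from the induction hypothesis and $RQ=QR$.
\item[(iii)] For $v\in V_k$, we have $Q^2v\equiv Q(\delta v)\equiv\delta^2v=0$ modulo $\cE^{\leq k+1}$. So we may take $N=\cE^{\leq k+1}_{k+2}$.
\end{enumerate}
Let $s\colon V_{k+1}\to N$ be given by the lemma. Let $S$ be the $\cO$-linear derivation of degree one that equals $s$ on $V_{k+1}$ and vanishes on the other $V_j$. Then $Q_{k+1}=Q-S$ is triangular, since $N\subset\cE^{\leq k+1}$. As $S$ vanishes on $\cE^{\leq k}$, for $v\in V_j$ with $j\leq k$ we obtain
\[
Q_{k+1}^2v=Q^2v-S(Qv)=Q^2v-S(\delta v)=0 .
\]
Indeed, both terms vanish if $j<k$, and they cancel if $j=k$.

\emph{Conclusion.} The derivations $Q_k,Q_{k+1},\dots$ agree on $\cE^{\leq k}$, so together they define a triangular derivation $Q_\infty$. On $V_k$ we have $Q_\infty^2=Q_{k+1}^2=0$. Hence $Q_\infty^2=0$. \qed

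\begin{remark}
In terms of brackets, step $k$ fixes all the brackets with values in $E_{-k-1}$, whatever their arity. Step $0$ gives the binary bracket on $E_{-1}$. Step $1$ gives both the bracket of $E_{-1}$ with $E_{-2}$ and the ternary bracket on $E_{-1}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:universality}: universality}\label{sec:universality}

Let $(E,Q)$ and $(E',Q')$ be as in the theorem. To treat morphisms and homotopies together, we allow coefficients in a non-negatively graded commutative differential $\K$-algebra $\Omega$, equipped with a differential graded ideal $I$. Put
\[
\cB=\Omega\otimes_\K\cE',\qquad \cJ=I\otimes_\K\cE',\qquad
D(\omega\otimes F)=\dd\omega\otimes F+(-1)^{|\omega|}\,\omega\otimes Q'F .
\]
Then $D$ is a derivation of square zero that preserves the ideal $\cJ$. We call a map $\cE\to\cB$ \emph{finite} if it sends each $V_k$ into $L\otimes\cE'$, for some finite-dimensional graded subspace $L\subset\Omega$ depending on $k$.

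\begin{proposition}\label{prop:lifting}
Let $\Phi\colon\cE\to\cB$ be a finite morphism of graded $\cO$-algebras such that $R=D\Phi-\Phi Q$ takes values in $\cJ$. Then there is a finite morphism of graded $\cO$-algebras $\Psi\colon\cE\to\cB$ with
\[
D\Psi=\Psi Q\qquad\text{and}\qquad\Psi\equiv\Phi\pmod\cJ .
\]
If $R$ vanishes on $\cO$, one can take $\Psi=\Phi$ on $V_1$.
\end{proposition}

\begin{proof}
Both $D\Phi$ and $\Phi Q$ are $\Phi$-derivations of degree one, hence so is $R$. Let $k\geq0$ and suppose that $R$ vanishes on $V_j$ for $j<k$. We check the hypotheses of Lemma \ref{lem:step}.
\begin{enumerate}
\item[(i)] Both anchors take values in $\cF$, and in local frames
\[
Rf=\sum_b\xi'^{\,b}\,\rho'(e'_b)[f]-\sum_a\Phi(\xi^a)\,\rho(e_a)[f].
\]
\item[(ii)] This follows from the induction hypothesis and $RQ=D\Phi Q=-DR$.
\item[(iii)] The map $R$ is finite, because $\Phi$ is finite and $Q(V_k)\subset\cE_{k+1}$. Hence $R(V_k)\subset N=(L\otimes\cE')_{k+1}$ for some finite-dimensional graded subspace $L\subset I$.
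\end{enumerate}
Let $s\colon V_{k+1}\to N$ be given by the lemma. Let $\widetilde\Phi$ be the $\cO$-algebra morphism that equals $\Phi+s$ on $V_{k+1}$ and $\Phi$ on the other $V_j$. It is finite and congruent to $\Phi$ modulo $\cJ$, so $\widetilde R=D\widetilde\Phi-\widetilde\Phi Q$ again takes values in $\cJ$. Since $\widetilde\Phi=\Phi$ on $\cE^{\leq k}$, for $v\in V_j$ with $j\leq k$ we obtain
\[
\widetilde Rv=Rv-(\widetilde\Phi-\Phi)(Qv)=Rv-(\widetilde\Phi-\Phi)(\delta v)=0 .
\]

Replace $\Phi$ by $\widetilde\Phi$ and repeat, for $k=0,1,2,\dots$. Step $k$ changes nothing on $\cE^{\leq k}$, so the morphisms stabilize to a finite morphism $\Psi$, congruent to the original one modulo $\cJ$. On $V_k$, the $\Psi$-derivation $D\Psi-\Psi Q$ agrees with the map $\widetilde R$ of step $k$. It therefore vanishes on all generators, and so it is zero. If $R$ vanishes on $\cO$, we omit step $0$, which is the only one that changes $\Phi$ on $V_1$.
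\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:universality})]
\emph{Morphisms.} Take $\Omega=I=\K$, so that $\cJ=\cB=\cE'$. Let $\Phi$ be the $\cO$-algebra morphism that vanishes on $V_k$ for all $k\geq1$. Proposition \ref{prop:lifting} turns it into a morphism from $(E',Q')$ to $(E,Q)$.

\emph{Homotopies.} Let $\Phi_0$ and $\Phi_1$ be two such morphisms. Take $\Omega=\K[t]\oplus\K[t]\,\dd t$. For $i=0,1$, let $\ev_i$ be the evaluation $t\mapsto i$, $\dd t\mapsto0$, and let $I=\ker\ev_0\cap\ker\ev_1$. The induced maps $\ev_i\colon\cB\to\cE'$ are algebra morphisms with $\ev_iD=Q'\ev_i$, and $\cJ$ is the intersection of their kernels. Define a finite $\cO$-algebra morphism $\Phi\colon\cE\to\cB$ by
\[
\Phi(v)=(1-t)\,\Phi_0(v)+t\,\Phi_1(v)\qquad(v\in V_k,\ k\geq1).
\]
Then $\ev_i\Phi=\Phi_i$, so $\ev_iR=Q'\Phi_i-\Phi_iQ=0$. Thus $R$ takes values in $\cJ$. It also vanishes on $\cO$, because $\Phi_0(Qf)=\Phi_1(Qf)=Q'f$.

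Let $\Psi$ be given by Proposition \ref{prop:lifting}, with $\Psi=\Phi$ on $V_1$, and write
\[
\Psi(F)=\Psi_t(F)+\dd t\;H_t(F).
\]
The multiplicativity of $\Psi$ says that each $\Psi_t$ is an $\cO$-algebra morphism and that $H_t$ is a $\Psi_t$-derivation of degree $-1$. The equation $D\Psi=\Psi Q$ reads
\[
Q'\Psi_t+\dd t\,\Big(\frac{\dd\Psi_t}{\dd t}-Q'H_t\Big)=\Psi_tQ+\dd t\;H_tQ .
\]
So each $\Psi_t$ is a morphism of Lie $\infty$-algebroids, and \eqref{eq:homotopy} holds. The congruence modulo $\cJ$ gives $\Psi_0=\Phi_0$ and $\Psi_1=\Phi_1$. Finally, the homotopy is polynomial, because $\Psi$ is finite and equals $\Phi$ on $V_1$.
\end{proof}

\subsection{An example of the construction}\label{sec:example}

\begin{example}
On $\K^2$, let $Y=x\partial_x+y\partial_y$, and let $\cF$ be generated by the commuting vector fields $X_1=xY$ and $X_2=yY$. The relation $yX_1-xX_2=0$ gives a resolution $0\to\cO\to\cO^2\to\cF\to0$. Denote the generators of $V_1$ by $\xi^1,\xi^2$ and that of $V_2$ by $\eta$, and put $\theta=x\xi^1+y\xi^2$. With the trivial connections, the first guess is
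\[
Q_0f=\theta\,Y[f],\qquad Q_0\xi^1=-y\eta,\qquad Q_0\xi^2=x\eta,\qquad Q_0\eta=0 .
\]
Since $Q_0^2f=0$, we may take $s=0$ at step $0$. At step $1$ we find $Q_0^2\xi^1=-y\,\theta\eta$ and $Q_0^2\xi^2=x\,\theta\eta$, so $s(\eta)=\theta\eta$. The only correction is therefore $Q\eta=-\theta\eta$. The identity $Q^2\eta=0$ need not be checked: it follows from Lemma \ref{lem:step}, since $V_3=0$.

Another possible choice at step $0$ is $s(\xi^1)=y\,\xi^1\xi^2$ and $s(\xi^2)=-x\,\xi^1\xi^2$. It leads to
\[
Q'\xi^1=-y\,(\eta+\xi^1\xi^2),\qquad Q'\xi^2=x\,(\eta+\xi^1\xi^2),\qquad Q'\eta=0 .
\]
Starting from $\Phi=\id$, the proof of Proposition \ref{prop:lifting} relates the two structures by the single correction $\Psi(\eta)=\eta+\xi^1\xi^2$.
\end{example}

\end{document}
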